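\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FL}{\mathrm{FL}}
\newcommand{\vFL}{\mathbf{FL}}
\newcommand{\vCom}{\mathbf{Com}}
\newcommand{\vLi}{\mathbf{Li}}

\title{A Short Proof of the Space Trichotomy\\ for Out-of-Order Monoid Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{out-of-order evaluation} for a finite monoid $M$, the $n$ letters of a
word over $M$ arrive in arbitrary order, each with its position, and the
product of the word must be returned. Amarilli, Labbe and Paperman proved that
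this takes constant space if $M$ is commutative, $\Theta(\log n)$ space for the
other monoids of the variety $\vFL\lor\vCom$, and $\Theta(n)$ space in all
remaining cases. Their proof depends on a structure theorem of Tesson and
Th\'erien.

We give a self-contained proof of about two pages. It asks whether a letter can
be moved freely once it has $k$ copies of itself on each side. If not, a single
fooling set gives both lower bounds. If so, a single normal form gives both the
logarithmic algorithm and membership in $\vFL\lor\vCom$. We also reprove the
companion characterization of constant space for semigroups, with one fooling
set in place of three.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A sequence of elements of a finite monoid can be multiplied in constant memory
if it is read from left to right. This is the algebraic reason why regular
languages are easy to recognize in a stream. When the elements arrive in an
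unpredictable order, as network packets or the results of parallel jobs do, a
running product no longer suffices, and the memory needed depends on the
monoid.

Amarilli, Labbe and Paperman~\cite{ALP} introduced this \emph{out-of-order
evaluation} problem and determined its deterministic space complexity for every
finite monoid. It is constant, logarithmic or linear, and the boundaries are the
variety $\vCom$ of commutative monoids and its join with a ``first-last''
variety $\vFL$. The purpose of this paper is to prove their trichotomy more
simply.

\subparagraph*{Related work.}
The only earlier proof that we know is the one in~\cite{ALP}. Its logarithmic
upper bound treats $\vFL$ by pumping and induction, and extends to the join by
showing that space classes are varieties. Its two lower bounds use two fooling
sets. The linear one needs an equation that fails in every monoid outside
$\vFL\lor\vCom$, and this is the hard part. A candidate equation is shown to
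imply the two equations of a variety $\mathbf W$, which Tesson and
Th\'erien~\cite{TT} had introduced to classify simultaneous communication
complexity. Their structure theorem for $\mathbf W$ is then quoted to reach the
join.

We borrow several ideas from these two papers. Describing a word by the first
and last $k$ occurrences of each letter and by letter counts, the other
occurrences being movable, is due to Tesson and Th\'erien. Our
Lemma~\ref{lem:normal} is a variant of their structure theorem, under a
hypothesis that makes the proof immediate. Normal forms built around leftmost
and rightmost occurrences also appear in the study of monoid identities, e.g.,
in~\cite{AV}. Our fooling set for monoids interpolates between the two
of~\cite{ALP}, and is an instance of the usual indexing argument for one-way
communication~\cite{KN}. The pigeonhole step and the first-last congruence in
Lemma~\ref{lem:variety} also occur in~\cite{ALP}. For semigroups, the relevant
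class is that of the permutative semigroups, whose algebraic theory is
classical~\cite{PY,Alm86,Alm94}.

\subparagraph*{Contributions.}
After fixing the model in Section~\ref{sec:problem}, we prove the full
trichotomy in Section~\ref{sec:monoid}. No result of~\cite{ALP} or~\cite{TT} is
assumed.

The simplification comes from not looking for one equation that defines
$\vFL\lor\vCom$. We use instead a sequence of weaker and weaker ordinary
identities, called \emph{$k$-commutativity}, which begins with commutativity
(Table~\ref{tab:regimes}). This helps on both sides. When one of the identities
holds, it is exactly the rewriting rule needed to put a word in normal form.
When they all fail, we may choose a new counterexample for each input length,
so there is nothing to pump. As a result, the variety $\mathbf W$, the appeal to
its structure theorem, the derivations between equations, the separate
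algorithm for $\vFL$ and the closure properties of space classes all disappear,
and the two lower bounds become one lemma.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Space} & \textbf{Monoids} & \textbf{$k$-commutative for}\\
\midrule
$O(1)$ & $\vCom$ & $k=0$\\
$\Theta(\log n)$ & $(\vFL\lor\vCom)\setminus\vCom$ & some $k$, but not $k=0$\\
$\Theta(n)$ & all others & no $k$\\
\bottomrule
\end{tabular}
\caption{The three regimes of~\cite{ALP}, and the criterion used in this paper.}
\label{tab:regimes}
\end{table}

Section~\ref{sec:semigroup}, which is not needed for the trichotomy, treats the
other classification of~\cite{ALP}: that of the semigroups with constant space.
The original lower bound splits an equation into three and handles each with
its own fooling set. We show that one fooling set is enough. We conclude in
Section~\ref{sec:conc}.

\section{Problem Statement and First Results}
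\label{sec:problem}

This section recalls the problem, the algebraic vocabulary, and the standard
method for proving lower bounds.

\subparagraph*{Problem statement.}
Fix a finite semigroup or monoid $S$. For a word $w$ over the alphabet $S$, we
write $[w]$ for its product in $S$ and $|w|_x$ for the number of occurrences of
the letter $x$. In a monoid, the neutral element is written $1$, and it is the
product of the empty word.

In \emph{out-of-order evaluation} for $S$, a deterministic algorithm receives
the pairs $(w[i],i)$ for $1\le i\le n=|w|$, once each and in an arbitrary
order, and must then output $[w]$. The length $n$ is available for free. As
in~\cite{ALP}, \emph{space} is the number of bits kept between two consecutive
pairs, so $s$ bits allow $2^s$ memory states. Logarithms are in base $2$.

Two upper bounds are immediate. Space $O(n)$ always suffices, by storing $w$.
Space $O(1)$ suffices if $S$ is commutative, by multiplying the letters as they
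arrive.

\subparagraph*{Varieties.}
A \emph{variety} is a class of finite monoids closed under finite direct
products, submonoids and quotients, and likewise for semigroups. The
\emph{join} $\mathbf V\lor\mathbf V'$ is the least variety that contains
$\mathbf V$ and $\mathbf V'$. We write $\omega$ for a positive integer such that
$x^{\omega}=x^{2\omega}$ for all $x\in S$. Any positive multiple of $\omega$
also qualifies, and gives the same element $x^\omega$. Equations, with or
without $\omega$, are preserved by the three operations above, so they define
varieties.

\subparagraph*{Fooling sets for lower bounds.}
A \emph{fooling set} for length $n$ is a set $F$ of assignments of letters to
the even positions of $\{1,\dots,n\}$ in which any two distinct members have a
\emph{witness}: an assignment of letters to the odd positions that completes
them to two words with different products.

Such a set forces at least $\log|F|$ bits of space. Indeed, stream the even
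positions first and the odd positions afterwards, each from left to right. If
two members of $F$ led to the same memory state, the algorithm would give the
same answer for both after reading their witness.

\section{Out-of-Order Monoid Evaluation}
\label{sec:monoid}

This section proves the trichotomy. The variety $\vCom$ is defined by $xy=yx$,
and the variety $\vFL$ by
\begin{equation}
\label{eq:fl}
(xy)^\omega\, s\,x\,t\,(xz)^\omega=(xy)^\omega\, s\,t\,(xz)^\omega .
\end{equation}

\begin{theorem}[Amarilli, Labbe and Paperman~\cite{ALP}]
\label{thm:monoid}
Out-of-order evaluation for a finite monoid $M$ has space complexity
\begin{itemize}
\item $O(1)$ if $M\in\vCom$;
\item $\Theta(\log n)$ if $M\in(\vFL\lor\vCom)\setminus\vCom$;
\item $\Theta(n)$ if $M\notin\vFL\lor\vCom$.
\end{itemize}
\end{theorem}

The proof uses one definition and three lemmas.

\begin{definition}
For $x\in M$ and $k\ge0$, let
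\[
I_k(x)=\{\,y_0\,x\,y_1\cdots x\,y_k \mid y_0,\dots,y_k\in M\,\}
\]
be the set of products of the words that contain the letter $x$ at least $k$
times. The monoid $M$ is \emph{$k$-commutative} if
\begin{equation}
\label{eq:kcom}
p\,xt\,q=p\,tx\,q\qquad\text{for all $x,t\in M$ and all $p,q\in I_k(x)$.}
\end{equation}
\end{definition}

We have $M=I_0(x)\supseteq I_1(x)\supseteq\cdots$. Hence $0$-commutative means
commutative, and $k$-commutative implies $(k+1)$-commutative.

\subparagraph*{Lower bounds.}
We hide one $x$ in each of $r$ blocks. A counterexample to~\eqref{eq:kcom} then
lets us test where the $x$ is in any block that we choose.

\begin{lemma}
\label{lem:lower}
Let $r,m\ge1$ and $n\ge 2mr+1$. If $M$ is not $(r-1)$-commutative, then
out-of-order evaluation for $M$ needs at least $r\log m$ bits on words of
length $n$.
\end{lemma}

\begin{proof}
Choose $x,t\in M$ and $p,q\in I_{r-1}(x)$ with $pxtq\ne ptxq$. Call the odd
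positions $2mj+1$, for $0\le j\le r$, \emph{separators}. They delimit $r$
blocks, each with $m$ even positions. For $\alpha\in\{1,\dots,m\}^r$, let
$w_\alpha$ put $x$ at the $\alpha_j$-th even position of block $j$, for every
$j$, and $1$ at all other even positions. We show that these $m^r$ assignments
form a fooling set.

Let $\alpha\ne\beta$, say $\alpha_i<\beta_i$. Since $p\in I_{i-1}(x)$ and
$q\in I_{r-i}(x)$, we can write
\[
p=y_0\,x\,y_1\cdots x\,y_{i-1}
\qquad\text{and}\qquad
q=y_i\,x\,y_{i+1}\cdots x\,y_r .
\]
The witness puts $y_0,\dots,y_r$ on the separators, in this order. It puts $t$
just after the position where $w_\alpha$ has its $x$ in block $i$; this place
is not a separator, as $\alpha_i<m$. It puts $1$ at all other odd positions.

In both completed words, every block other than block $i$ has product $x$.
Block $i$ has product $xt$ for $w_\alpha$ and $tx$ for $w_\beta$. The two words
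therefore have the distinct products $pxtq$ and $ptxq$.
\end{proof}

\subparagraph*{Logarithmic upper bound.}
Fix $k\ge1$. An occurrence of a letter $x$ in a word $w$ is \emph{inner} if at
least $k$ occurrences of $x$ precede it and at least $k$ follow it. The number
of inner occurrences of $x$ is $c_x(w)=\max(|w|_x-2k,\,0)$. Deleting all inner
occurrences leaves the \emph{first-last subword} $\FL^k(w)$, which consists of
the first $k$ and last $k$ occurrences of every letter. The algorithm will
store only this subword and the letter counts, which is enough by the next
lemma.

\begin{lemma}
\label{lem:normal}
If $M$ is $k$-commutative, then the product of a word $w\in M^*$ is determined
by $\FL^k(w)$ and the elements $x^{c_x(w)}\in M$, for $x\in M$.
\end{lemma}

\begin{proof}
Mark the occurrences kept in $\FL^k(w)$, and move the unmarked ones, one at a
time, as follows. To move an occurrence of $x$, write the current word as
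$u\,z\,x\,v$, where $u$ ends with the $k$-th marked $x$ and $v$ contains the
last $k$ marked $x$'s. This is possible because the occurrence is inner in $w$,
and a move does not change the relative order of the other occurrences. Replace
the word by $u\,x\,z\,v$. The product is unchanged, by~\eqref{eq:kcom} with
$p=[u]$, $t=[z]$ and $q=[v]$.

The final word is $\FL^k(w)$ with $c_x(w)$ copies of $x$ inserted right after
its $k$-th $x$, for every letter $x$ that occurs at least $k$ times. Its
product depends only on the stated data.
\end{proof}

\subparagraph*{Identifying the variety.}
It remains to compare $k$-commutativity with the class named in the theorem.

\begin{lemma}
\label{lem:variety}
A finite monoid is in $\vFL\lor\vCom$ if and only if it is $k$-commutative for
some $k$.
\end{lemma}

\begin{proof}
\emph{Only if.} Writing out $p$ and $q$ turns~\eqref{eq:kcom} into an equation,
which gets weaker as $k$ grows. So the finite monoids that are $k$-commutative
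for some $k$ form a variety. It contains $\vCom$, and we must show that it
contains $\vFL$.

Let $M\in\vFL$ and $k=|M|$, and let $p=y_0xy_1\cdots xy_k\in I_k(x)$. Two of
the $k+1$ elements $p_i=y_0xy_1\cdots xy_i$ are equal. So for some $i$ and some
$y\in M$ we have $p_i=p_i\,xy$, whence $p_i=p_i(xy)^\omega$ and
$p\in M(xy)^\omega M$. In the same way, any $q\in I_k(x)$ lies in
$M(xz)^\omega M$ for some $z$. Equation~\eqref{eq:fl} now gives $pxq=pq$ for
all $p,q\in I_k(x)$. Since $tq$ and $pt$ are also in $I_k(x)$, we obtain
$px(tq)=ptq=(pt)xq$ for every $t\in M$.

\emph{If.} Let $M$ be $k$-commutative, where we may assume $k\ge1$. We show
that the data of Lemma~\ref{lem:normal} can be computed by a monoid of $\vFL$
together with a monoid of $\vCom$.

Deleting an inner occurrence does not change the first-last subword, and an
inner occurrence of $w$ is still inner in $uwv$. Hence
$\FL^k(uwv)=\FL^k(u\,\FL^k(w)\,v)$, so having the same first-last subword is a
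congruence on $M^*$. The quotient $N$ is finite, as $|\FL^k(w)|\le2k|M|$. It
satisfies~\eqref{eq:fl}: for words $x,y,z,s,t$ and any $\ell\ge k$, all letters
of the middle factor $x$ of $(xy)^\ell s\,x\,t(xz)^\ell$ are inner and can be
deleted. Thus $N\in\vFL$.

Take $\omega$ for $M$, and let $C$ be the quotient of $(\mathbb N,+)$ that
identifies two integers when both are at least $2k+\omega$ and they are
congruent modulo $\omega$. This is a finite commutative monoid. As
$x^\omega=x^{2\omega}$, the class of $|w|_x$ in $C$ determines $x^{c_x(w)}$.

Let $\varphi\colon M^*\to N\times C^{M}$ be the morphism that sends $w$ to its
class in $N$ and the classes of its letter counts. By Lemma~\ref{lem:normal},
the map $\varphi(w)\mapsto[w]$ is well defined. It is a morphism from the
submonoid $\varphi(M^*)$ of $N\times C^M$ onto $M$, so $M\in\vFL\lor\vCom$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
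The upper bounds $O(1)$ and $O(n)$ were noted in Section~\ref{sec:problem}.

If $M\notin\vCom$, then Lemma~\ref{lem:lower} with $r=1$ shows that
$\log\lfloor(n-1)/2\rfloor$ bits are needed for every $n\ge3$.

If $M\in\vFL\lor\vCom$, then $M$ is $k$-commutative for some $k\ge1$, by
Lemma~\ref{lem:variety}. For each $x\in M$, maintain the number of $x$'s
received so far, and their $k$ smallest and $k$ largest positions (all of them
if there are fewer). This takes $(2k+1)|M|\lceil\log(n+1)\rceil$ bits. At the
end, sorting the stored positions gives $\FL^k(w)$, and Lemma~\ref{lem:normal}
gives $[w]$.

If $M\notin\vFL\lor\vCom$, then $M$ is $k$-commutative for no $k$, by
Lemma~\ref{lem:variety}. Lemma~\ref{lem:lower} with $m=2$ and
$r=\lfloor(n-1)/4\rfloor$ shows that $\lfloor(n-1)/4\rfloor$ bits are needed
for every $n\ge5$.
\end{proof}

We illustrate the criterion on two examples from~\cite{ALP}.

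\begin{example}
The syntactic monoid $\{1,a,b,ab,0\}$ of the language $\{ab\}$ is not
commutative. It is $2$-commutative, since $I_2(x)=\{0\}$ for $x\ne1$, so its
space complexity is $\Theta(\log n)$. In the syntactic monoid of $a^*bba^*$,
the element $a$ is idempotent, so $p=ab$ and $q=a$ lie in $I_k(a)$ for every
$k$. As $p\,ab\,q=0\ne p\,ba\,q$, its space complexity is $\Theta(n)$.
\end{example}

\section{Constant-Space Out-of-Order Semigroup Evaluation}
\label{sec:semigroup}

We turn to semigroups, where there may be no neutral element to pad with. In
this section $\vCom$ is the variety of commutative semigroups, and $\vLi$ is
the variety defined by $x^\omega yz^\omega=x^\omega z^\omega$.

\begin{theorem}[Amarilli, Labbe and Paperman~\cite{ALP}]
\label{thm:semigroup}
Out-of-order evaluation for a finite semigroup $S$ has space complexity $O(1)$
if $S\in\vLi\lor\vCom$, and $\Omega(\log n)$ otherwise.
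\end{theorem}

\subparagraph*{Upper bound.}
We first describe the join. This part follows~\cite{ALP}, with a shorter
computation in the second implication.

\begin{lemma}
\label{lem:perm}
For a finite semigroup $S$ and $k=|S|+1$, the following are equivalent:
\begin{enumerate}
\item $S\in\vLi\lor\vCom$;
\item $exyf=eyxf$ for all $x,y\in S$ and all idempotents $e,f\in S$;
\item for all words $u,z,v$ over $S$ with $|u|=|v|=k$, permuting the letters of
$z$ does not change $[uzv]$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1\Rightarrow2$. Condition~2 is an equation, and it holds in $\vLi$ and in
$\vCom$.

$2\Rightarrow3$. Two nonempty prefixes of $u$ have the same product $p$. Hence
$p=py=py^\omega$ for some $y\in S$, and $[u]\in SeS$ for the idempotent
$e=y^\omega$. Likewise $[v]\in SfS$ for an idempotent $f$. To exchange two
adjacent letters $x,y$ of $z$, it thus suffices to prove
$es\,xy\,tf=es\,yx\,tf$ for all $s,t\in S$. For any $h\in S$, two uses of
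condition~2 give
\[
es\,h\,tf=e(sh)(tf)f=e(tf)(sh)f=et\cdot f(fs)hf=et\cdot fhf\cdot sf .
\]
By condition~2 again, $fhf$ has the same value for $h=xy$ and for $h=yx$.

$3\Rightarrow1$. Let $N$ be the quotient of $S^+$ that identifies two words of
length at least $2k$ when they have the same first $k$ letters and the same
last $k$ letters. It is finite, and it is in $\vLi$ because its idempotents are
represented by arbitrarily long words. Define $C$ as in the proof of
Lemma~\ref{lem:variety}, and let $\varphi\colon S^+\to N\times C^S$ record the
class of a word and the classes of its letter counts.

Two distinct words with the same image have the form $uzv$ and $uz'v$, with
$|u|=|v|=k$. For each letter $x$, the numbers $|z|_x$ and $|z'|_x$ are either
equal, or both at least $\omega$ and congruent modulo $\omega$. Sorting $z$ and
$z'$, as condition~3 allows, shows that $[uzv]=[uz'v]$. So $S$ is a quotient of
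$\varphi(S^+)$, and $S\in\vLi\lor\vCom$.
\end{proof}

Condition~3 gives the upper bound of Theorem~\ref{thm:semigroup}: store the
letters at the first $k$ and last $k$ positions, and multiply all the others in
their order of arrival.

\subparagraph*{Lower bound.}
If $S\notin\vLi\lor\vCom$, then condition~2 fails, and the following lemma
completes the proof of Theorem~\ref{thm:semigroup}.

\begin{lemma}
Suppose that $exyf\ne eyxf$ for some $x,y\in S$ and idempotents $e,f\in S$.
Then out-of-order evaluation for $S$ needs at least
$\log\lfloor(n-2)/4\rfloor$ bits for every $n\ge6$.
\end{lemma}

\begin{proof}
For each multiple $i$ of $4$ with $4\le i\le n-2$, let $w_i$ put $x$ at
position $i$, $e$ at the even positions before $i$, and $f$ at the even
positions after $i$. We show that these assignments form a fooling set.

Suppose that $w_i$ and $w_j$, with $i<j$, have no witness. Given $s,t\in S$,
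put $s$ at position $j-1$ and $t$ at position $j+1$, with $e$ at all earlier
odd positions and $f$ at all later ones. The completions of $w_j$ and $w_i$
have equal products, that is,
\[
e\,s\,x\,t\,f=g\,s\,f\,t\,f,\qquad\text{where } g=ex(ef)^{(j-i-2)/2}.
\]
Since $j-i\ge4$, we have $gf=g$. Taking $(s,t)$ to be $(e,y)$, $(ef,y)$,
$(f,y)$ and $(y,f)$ gives, in this order, the four equalities
\[
exyf=gefyf=efxyf=gyf=eyxf,
\]
which contradict the hypothesis.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conc}

The three space regimes of a finite monoid correspond to the three
possibilities for the least $k$ such that it is $k$-commutative: this number is
zero, is positive, or does not exist. The lower bounds obtained in this way
hold for every $n\ge5$, with constants that do not depend on the monoid.

The proof also shows why the same boundaries occur for simultaneous
communication~\cite{TT}, a coincidence pointed out in~\cite{ALP}. In that
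model, one player holds the even positions and the other the odd positions, and
each sends one message to a referee. A fooling set forces the first player to
send distinct messages. In the other direction, each player can run the
algorithms of Theorem~\ref{thm:monoid} on their own letters, and the referee
can merge the two memory states. So the same three lemmas classify monoids in
both models.

Lemma~\ref{lem:lower} uses the neutral element to shift a letter within its
block without changing the product of the block. A substitute for this step
would be a natural starting point for classifying semigroups and regular
languages beyond constant space, a problem left open in~\cite{ALP}.

\end{document}
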